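\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Building an Optimal Bloom Filter Replacement in Place:\\
$\Theta(\log^* n)$ Passes Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Solving linear equations gives a dictionary for $n$ keys with $k$-bit values, and a Bloom Filter replacement with error $2^{-k}$, in $nk+o(n)$ bits. The equations, however, take far more memory than their solution. Porat asked whether such a structure can be built in one pass over the input with little additional memory, and Lovett and Porat proved that for constant $k$ it cannot. We determine how many passes are needed.

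We build a filter of $nk+R$ bits \emph{in place}, never holding more than $nk+R$ bits, in $O(\log^*(n/R))$ passes. The redundancy $R$ can be as small as $O(\log n\log^* n)$. We also prove that for constant $k$ every construction of every filter of this size needs $\Omega(\log^*(n/R))$ passes, even if it may use $O(n)$ bits of memory. In particular, no constant number of passes achieves redundancy $o(n)$ with linear memory.

More generally, with $w$ bits of memory per key, $k\le w\le\log n$, the optimal number of passes is $\Theta(\max\{1,\log^*(n/R)-\log^* w\})$. For dictionaries it is $\Theta(\max\{1,\log^* n-\log^* w\})$. For constant $k$, a variant of the in-place construction has redundancy $o(n)$, runs in near-linear time and answers queries in constant time.
\end{abstract}

\section{Introduction}

A \emph{filter} stores a set of $n$ keys so that a query always accepts a key, and accepts any other element with small probability. For error $2^{-k}$, about $nk$ bits are necessary~\cite{CFGMW}, and the Bloom Filter~\cite{Bloom} uses $1.44$ times as many. Porat~\cite{Porat} and Dietzfelbinger and Pagh~\cite{DP} closed this gap by writing one linear equation per key and storing the solution. The same method gives a \emph{dictionary}, which returns a $k$-bit value for each key without storing the keys. We call the number of bits beyond $nk$ the \emph{redundancy}. Porat's structure has redundancy $o(n)$ and constant query time.

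The saving appears only when the construction is over. A Bloom Filter is built inside the memory that it finally occupies, while the equations take $\Theta(n)$ words. For example, with $10^{10}$ keys and $k=8$ the finished filter takes 10~GB, and a solver that keeps just one 64-bit hash per key takes 80~GB. The first open problem in~\cite{Porat} asks for a construction that makes one pass over the input and uses little additional memory. That paper also suggests that the construction should be distributed.

Later work improved the redundancy and the speed of these structures~\cite{DW,ribbon,HKLYZZ}, and studied what can be done in a single pass. Lovett and Porat~\cite{LP} proved that for constant $k$, a filter that receives its keys one at a time needs $nk+\Omega(n)$ bits. Kuszmaul and Walzer~\cite{KW} showed that one pass does achieve redundancy $o(n)$ when $k\to\infty$. Tight bounds are known for dictionaries that support insertions and value updates~\cite{KPXZZ}, and for small-error filters that support deletions~\cite{KLZ}. We know of no earlier lower bound for building a filter in more than one pass. On the algorithmic side, implementations split the keys into shards and solve the shards separately (see~\cite{Vigna}). One can build a few shards per pass in whatever memory is still free. Each pass then fills only a fraction of the free memory, so reaching redundancy $R$ takes at least logarithmically many passes in $n/R$.

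In this paper we determine the number of passes up to a constant factor. Write
\[
\Delta(z,w)=\max\{0,\ \log^* z-\log^* w\}.
\]
Let $1\le k\le w\le\log n$, and let $R$ be anywhere between about $\log n\log^* n$ and $n$. We prove that the least number $p$ of passes in which a filter of $nk+R$ bits can be built, using $nw+R$ bits of memory, satisfies
\[
\left(\tfrac12-o(1)\right)\Delta(n/R,w)\ \le\ p\ \le\ 2\Delta(n/R,w)+O(1).
\]
Here $o(1)$ tends to zero as $\Delta$ grows. For dictionaries the same holds with $\Delta(n,w)$. The case $w=k$ is construction in place. For constant $k$, the best redundancy achievable in place with $p$ passes is therefore $n$ divided by a tower of height $\Theta(p)$, until it becomes nearly logarithmic. A constant factor more memory does not change this. The lower bound applies to all filters, whether or not they are based on equations.

The construction has two ingredients. First, we resolve a hash collision by a \emph{difference equation}, which uses exactly the space that the collision frees. Collisions then cause no redundancy, and most keys can be represented by very short hashes during the construction. Second, we arrange that a constant fraction of the finished structure can be erased and later recomputed in one pass. This fraction is our workspace. The lower bound rests on a property of all filters with small redundancy: half of the keys say almost nothing about which other elements are accepted. We show that each message between the two halves of the input can weaken this property by at most one exponential.

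Several tools come from earlier work. Random linear systems and the partition into small buckets are from~\cite{Porat,DP}. Passing only the colliding keys to a further level is common in perfect hashing~\cite{BBHash}. Towers of hash lengths appear in the set disjointness protocol of Sa\u{g}lam and Tardos~\cite{ST}, which refines that of H{\aa}stad and Wigderson~\cite{HW}, and also in~\cite{KPXZZ}. Repairing a simple system by a small dense one is reminiscent of Raptor codes~\cite{Raptor}. Our lower bound for dictionaries is a short reduction to~\cite{ST}. Our lower bound for filters needs its own argument, since a filter with redundancy $\Theta(n)$ can be built in one pass.

\subsection{Applications}

The question arises whenever the keys can be reread but do not fit in memory.

\emph{Filters for stored tables:} A table on disk can be scanned several times. Our results say that any memory large enough to hold its filter is also large enough to build it, and they say how many scans this costs.

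\emph{Distributed preprocessing:} Suppose that two machines each hold part of the keys. They can build a common filter with nearly logarithmic redundancy by exchanging $O(nk)$ bits in $O(\log^* n)$ messages. If only $r$ messages are allowed, they must exchange $\Omega(n\log^{(r)}(n/R))-O(n)$ bits, where $\log^{(r)}$ is the $r$-fold logarithm.

\section{Outline}
Section~\ref{s_dictionary} defines the model and describes the dictionary. Section~\ref{s_inplace} builds it in place, and Section~\ref{s_membership} turns it into a filter. Section~\ref{s_practical} deals with running time and with distributed construction. Section~\ref{s_lower} proves the lower bounds and states the combined result; it can be read right after Definitions~\ref{d_dict}--\ref{d_filter}.

\section{Dictionary Based on Difference Equations}
\label{s_dictionary}

Logarithms are to base 2. We put $\exp_0(z)=z$ and $\exp_{r+1}(z)=2^{\exp_r(z)}$, and $\log^* z$ is the least $r$ with $\exp_r(1)\ge z$. Keys come from a universe $U$, and $n$ is larger than a suitable absolute constant.

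\begin{definition}\label{d_dict}
An $(n,k,R)$-dictionary for $n$ distinct keys $x\in U$ with values $v(x)\in GF(2^k)$ is a string of at most $nk+R$ bits from which a query computes $v(x)$ for every key $x$. On other elements the query may return anything. The construction may fail with probability $1/n$.
\end{definition}

Such a dictionary is also called a retrieval data structure.

\begin{definition}\label{d_pass}
A $p$-pass construction with memory $M$ reads the input $p$ times, in a fixed but arbitrary order, and keeps $M$ bits between consecutive items. The output is computed from the final state. The construction and the queries share a read-only tape of random bits, which is not counted as memory.
\end{definition}

Computation between items is unrestricted for now. In Section~\ref{s_practical} we also count its time and its scratch space.

The idea of the dictionary is as follows. A system of equations that sees only a short hash of each key cannot give different values to two colliding keys. So we add a correction term, which depends on a longer hash. Its only task is to make the values that \emph{remain to be stored} for the two keys equal. This takes one equation, and the main system becomes one equation shorter. Collisions of the longer hashes are treated in the same way.

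\emph{Parameters.} We use positive integers $k\le w$, a hash length $\ell>w+40$, a block size $\beta$, and a confidence parameter $s$. We assume that
\begin{equation}\label{e_large}
n\ge c_1(s+\ell)^3
\end{equation}
for a large absolute constant $c_1$. Put $J=600$, $N=n/J$ and $m=\lfloor N/4\rfloor$, so that $n/5\le Jm\le n/4$. There are $J$ \emph{groups} of $m$ \emph{cells} each. Each group is cut into \emph{blocks} of $\beta$ consecutive cells, the last of which may be shorter. The tape gives every element of $U$ an independent uniform \emph{address}, consisting of one of the $Jm$ cells and a \emph{tail} of $\ell$ bits.

\emph{Levels.} Let
\[
\ell_0=0,\qquad \ell_1=w+40,\qquad \ell_{i+1}=\min\{\ell,\lfloor 2^{\ell_i/2}\rfloor\}\quad(i\ge1),
\]
and let $L\ge2$ be the first index with $\ell_L=\ell$. We have $\ell_2\ge\min\{\ell,4(w+1)\}$. Also, if $\ell_i\ge4z$ for an integer $z\ge2$, then $\ell_{i+1}\ge\min\{\ell,4\cdot2^z\}$. Since $\exp_{\Delta(\ell,w)+1}(w)\ge\ell$, it follows that
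\begin{equation}\label{e_levels}
L\le\Delta(\ell,w)+3.
\end{equation}
A \emph{node} of level $i$ is a cell together with a string of $\ell_i$ bits. The nodes form a forest under extension of strings, and its roots are the cells. For an element $x$, let $x^{(i)}$ be the node given by its cell and the first $\ell_i$ bits of its tail. A node is \emph{occupied} if it contains a key, and \emph{crowded} if it contains at least two keys.

\emph{What is stored.} Fix a block and a level $i$. Let $e$ be the number of occupied level-$i$ nodes in the block, minus the number of occupied level-$(i-1)$ nodes in it. For $i=0$ nothing is subtracted. We store $e$, a seed $\sigma\in\{1,\dots,3s\}$, and a vector $\vec b\in GF(2^k)^e$.

Every level-$i$ node $c$ of the block, occupied or not, has a coefficient vector $h(c)\in GF(2^k)^e$. It consists of the first $e$ entries of a uniformly random sequence on the tape, indexed by $i$, by $\sigma$, and by the position of $c$ within its block. There is one exception. At level $0$, the first $e$ cells of the block are called \emph{direct}, and their coefficient vectors are the $e$ unit vectors. We put $z(c)=h(c)\cdot\vec b$. A query for $x$ returns
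\[
\sum_{i=0}^{L}z(x^{(i)}).
\]

\emph{The equations.} Assume that keys with the same address have the same value. Define the \emph{residual} of a key at level $i$ by
\[
v_i(x)=v(x)-\sum_{j>i}z(x^{(j)}).
\]
We solve the levels in the order $L,L-1,\dots,0$. When we reach level $i$, all keys in an occupied level-$i$ node $c$ will have the same residual, which we denote by $v_i(c)$. For $i\ge1$, and for each level-$(i-1)$ node with occupied children $c_1,\dots,c_j$, we require
\begin{equation}\label{e_diff}
z(c_a)-z(c_1)=v_i(c_a)-v_i(c_1)\qquad(a=2,\dots,j).
\end{equation}
At level $0$ we require
\begin{equation}\label{e_root}
z(c)=v_0(c)\qquad\text{for every occupied cell }c.
\end{equation}
For each block and level this is a system of $e$ equations in the $e$ entries of $\vec b$. We use the first seed that makes its matrix nonsingular.

\begin{thm}\label{t_structure}
For any fixed addresses, the probability that some system has no suitable seed is at most $(L+1)n2^{-s}/4$. Otherwise the structure returns $v(x)$ for every key. Its vectors have at most $n$ entries in total, and the rest of it takes
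\[
Q=O\big((n/\beta+1)L\log n\big)
\]
bits.
\end{thm}
\begin{proof}
A uniformly random square matrix over $GF(2^k)$ is nonsingular with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$. The rows $h(c_a)-h(c_1)$ of~\eqref{e_diff} are independent and uniform, because each $h(c_a)$ with $a\ge2$ appears in one row only. In~\eqref{e_root}, the occupied direct cells give distinct unit rows. Deleting these rows and their columns leaves a uniformly random square matrix. So all $3s$ seeds fail for a given system with probability at most $(3/4)^{3s}<2^{-s}$. There are at most $(L+1)n/4$ systems.

The residual $v_L=v$ is constant on each level-$L$ node, by assumption. Suppose that $v_i$ is constant on each level-$i$ node, with $i\ge1$. Then~\eqref{e_diff} says exactly that $v_{i-1}(x)=v_i(x)-z(x^{(i)})$ is constant on each level-$(i-1)$ node. So all the systems are well defined, and~\eqref{e_root} says that each key gets its value.

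The sum of the lengths $e$ over all blocks and levels telescopes to the number of occupied level-$L$ nodes, which is at most $n$. We store the vectors of each block consecutively, in order of level. Each block also has a fixed-size header holding the position of its vectors, their lengths and their seeds. A header takes $O(L\log n)$ bits, and there are $O(n/\beta+1)$ blocks.
\end{proof}

\section{Building the Dictionary in Place}
\label{s_inplace}

Equations~\eqref{e_diff} involve only keys whose level-$(i-1)$ node is crowded. For $i\ge2$ these keys are so few that we can afford their longer hashes. The difficulty is with levels $0$ and $1$, which involve nearly all the keys and fill nearly all the memory. We handle them one group at a time, and make room by erasing part of each finished group.

By~\eqref{e_root}, the entry of $\vec b$ that belongs to an occupied direct cell equals $v_0(x)$ for any key $x$ in that cell. This residual depends only on $x$, on $v(x)$ and on the levels above $0$. So the key itself can write the entry back, without any workspace.

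Let $C_i$ be the list of crowded nodes of level $i$. The construction has five phases.
\begin{enumerate}
\item For each group in turn, make one pass. Keep a table of the nodes $x^{(1)}$ of the keys in the group, with a bit that marks nodes seen twice. Add the marked nodes to $C_1$ and discard the table.
\item For $i=2,\dots,L-1$, make one pass. Keep a table of the nodes $x^{(i)}$ of the keys with $x^{(i-1)}\in C_{i-1}$, again marking nodes seen twice. This gives $C_i$.
\item For $i=L,\dots,2$, make one pass. Keep a table of the pairs $(x^{(i)},v_i(x))$ for the keys with $x^{(i-1)}\in C_{i-1}$. Then solve level $i$ in all blocks.
\item For each group in turn, make one pass. Keep a table of the pairs $(x^{(1)},v_1(x))$ for the keys in the group. Solve level $1$ in its blocks, compute $v_0$ from the table, and solve level $0$. Set to zero the entries that belong to occupied direct cells. Of the group's level-$0$ vectors keep only the nonzero entries and their positions, and discard the table.
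\item Discard the lists and expand the level-$0$ vectors, with zeros in the missing positions. In one last pass, every key $x$ in a direct cell writes $v_0(x)$ into the entry of that cell.
\end{enumerate}
An occupied node with an occupied sibling has a crowded parent, so the tables of Phase~3 contain all that~\eqref{e_diff} needs. Phase~5 restores exactly the entries erased in Phase~4. The output is therefore the structure of Section~\ref{s_dictionary}. The number of passes is $2J+2L-2$.

Each table and list is given the space computed below. The construction aborts if one of them overflows, if the total memory bound would be exceeded, or if a system has no suitable seed. Put $\alpha_i=\lceil60n2^{-\ell_i}\rceil+2s$.

\begin{lem}\label{l_loads}
With probability at least $1-(2J+L)2^{-s}$ the following hold.
\begin{enumerate}
\item[(a)] Each group has at most $2N$ keys and at most $m/32$ empty cells.
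\item[(b)] For $1\le i<L$, at most $\alpha_i$ keys lie in crowded nodes of level $i$.
\end{enumerate}
\end{lem}
\begin{proof}
By Chernoff's inequality, a group has more than $2N$ keys with probability $e^{-\Omega(n)}$. A cell is empty with probability at most $e^{-4}<1/50$, and changing one address changes the number of empty cells in a group by at most one. By McDiarmid's inequality, a group has more than $m/32$ empty cells with probability $e^{-\Omega(n)}$. Both bounds are below $2^{-s}$ by~\eqref{e_large}.

For (b), reveal the addresses in order. Each key falls in an already occupied level-$i$ node with conditional probability at most $n/(Jm2^{\ell_i})\le5\cdot2^{-\ell_i}$. A binomial variable exceeds $a$ with probability at most $2^{-a}$ when $a$ is at least six times its mean. So, except with probability $2^{-s}$, this happens to at most $30n2^{-\ell_i}+s$ keys. At most twice as many keys lie in crowded nodes.
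\end{proof}

\begin{thm}\label{t_inplace}
Assume~\eqref{e_large}, and assume that keys with the same address have the same value. The construction makes at most $2\Delta(\ell,w)+O(1)$ passes, uses $nw+Q$ bits of memory, and aborts with probability at most $n^22^{-s}$. If it does not abort, it outputs a correct structure of at most $nk+Q$ bits.
\end{thm}
\begin{proof}
The number of passes follows from~\eqref{e_levels}. The failure probabilities in Theorem~\ref{t_structure} and Lemma~\ref{l_loads} add up to less than $n^22^{-s}$. It remains to bound the memory when neither failure occurs.

We use a standard encoding~\cite{Elias}. A set of at most $\alpha$ elements from a range of size at most $\alpha2^d$ takes $\alpha(d+2)$ bits. To see this, cut the range into $\alpha$ intervals, write the number of elements in each interval in unary, and write each element's offset in $d$ bits.

\emph{The tables of Phases 1 and 4.} Only one exists at a time. It has at most $\lceil2N\rceil$ nodes out of $m2^{\ell_1}$, with at most $k$ further bits each. It takes at most $\lceil2N\rceil(w+42+k)\le91Nw$ bits.

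\emph{The lists, and the tables of Phases 2 and 3.} For $1\le i<L$, the list $C_i$ and the table for level $i+1$ each have at most $\alpha_i$ nodes. The number of nodes of either level is at most $n2^{\ell_{i+1}}\le\alpha_i2^{2\ell_{i+1}}$. Together they take at most $\alpha_i(4\ell_{i+1}+k+4)$ bits. Both $\ell_{i+1}$ and $k+4$ are at most $2^{\ell_i/2}$, and the $\ell_i$ are distinct integers greater than $40$. So the total over all $i$ is at most
\[
300n\sum_{j>40}2^{-j/2}+(2s+1)L(4\ell+k+4)\le\frac n{500},
\]
where we used $k,L\le\ell$ and~\eqref{e_large}.

\emph{The vectors.} The level-$0$ vectors of a group have one entry per occupied cell, so they have between $31m/32$ and $m$ entries. An entry that is not erased belongs to an empty direct cell, so at most $m/32$ entries remain. With their positions they take at most $\lceil m/32\rceil(k+7)\le km/4+8k$ bits. Each group therefore saves at least
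\[
\frac{23}{32}km-8k\ge\frac{kN}{6}
\]
bits. At the end of Phase~4 all vectors together take at most $nk-JkN/6=5nk/6$ bits. At earlier times only some of them are present.

Before Phase~5 the memory, apart from headers and counters, is thus at most
\[
\frac{5nk}{6}+\frac{91nw}{600}+\frac{n}{500}\le nw.
\]
In Phase~5 it holds only the final structure.
\end{proof}

\begin{cor}\label{c_dictionary}
There is a constant $c$ such that, for integers $1\le k\le w\le\log n$ and for $R\ge c\log n\log^* n$, an $(n,k,R)$-dictionary can be built with memory $nw+R$ in $2\Delta(n,w)+O(1)$ passes.
\end{cor}
\begin{proof}
Take $\beta=m$, $s=\lceil5\log n\rceil$ and $\ell=w+41+\lceil3\log n\rceil$. Then $Q=O(\log n\log^* n)$. Two keys share an address with probability less than $1/(2n)$, and the construction aborts with probability at most $n^{-3}$.
\end{proof}

\section{Membership Queries}
\label{s_membership}

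\begin{definition}\label{d_filter}
An $(n,k,R)$-filter for a set of $n$ keys is a string of at most $nk+R$ bits. A query always accepts a key. It accepts each fixed element that is not a key with probability at most $2^{-k}(1+R/n)$, over the random tape.
\end{definition}

The slack in the error is worth at most $R\log e$ bits. So such a filter is within $O(R)$ bits of the bound $n\log(1/\eps)$ for its error $\eps$.

As in~\cite{Porat,DP}, we store a random value for each key and accept an element if the dictionary returns that element's random value. We let the value depend only on the \emph{address}. Keys with the same address then have the same value, so the tail can be short and fewer levels are needed.

\begin{thm}\label{t_filter}
There is a constant $c$ such that, for integers $1\le k\le w\le\log n$ and for $c\log n\log^* n\le R\le n$, an $(n,k,R)$-filter can be built with memory $nw+R$ in $2\Delta(n/R,w)+O(1)$ passes.
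\end{thm}
\begin{proof}
Take $\beta=m$, $s=\lceil5\log n\rceil$ and $\ell=w+41+\lceil\log(n/R)\rceil$. Then $\Delta(\ell,w)\le\Delta(n/R,w)+O(1)$. Let $f$ be an independent random function from addresses to $GF(2^k)$, and apply Theorem~\ref{t_inplace} with $v(x)=f(\text{address of }x)$. A query accepts $y$ if the structure returns $f(\text{address of }y)$. If the construction aborts, it sets a flag that makes all queries accept. So keys are always accepted.

An element $y$ that is not a key shares its address with a key with probability at most $5\cdot2^{-\ell}$. If it does not, the value of $f$ at its address is uniform and independent of what the structure returns. The error is therefore at most
\[
2^{-k}+5\cdot2^{-\ell}+n^{-3}\le2^{-k}(1+R/n).\qedhere
\]
\end{proof}

\section{Practical Improvements}
\label{s_practical}

\emph{Time and scratch space: } So far the systems are large and dense. Following the two-level partition of~\cite{Porat}, we can make all computations local. We work on a RAM with words of $\Theta(\log n)$ bits, in which reading a word of a random function from the tape takes constant time.

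\begin{thm}\label{t_fast}
Let $1\le k\le\log n$. For some $R=O(n\log\log n\log^* n/\log n)$, an $(n,k,R)$-dictionary and an $(n,k,R)$-filter can be built in $O(\log^* n)$ passes and $n\log^{O(1)}n$ time, using $nk+R$ bits including all scratch space. A query reads $O(k)$ words of the structure. For constant $k$ it takes $O(1)$ time.
\end{thm}
\begin{proof}
Let $\lambda=\lceil\log n\rceil$, and hash the keys into $\lceil n/\lambda^8\rceil$ parts. By Chernoff's inequality, except with probability $n^{-5}$ each part has at most $n'=\lambda^8+\lambda^5$ keys. We count the keys of each part in one pass. At the end of each later pass we pad every part to exactly $n'$ keys, with fixed dummy keys from outside $U$.

Run Theorem~\ref{t_inplace} on all parts simultaneously, with $n'$ in place of $n$ and with $w=k$, $\beta=\lambda$, $s=7\lambda$ and $\ell=k+41+3\lambda$. All parts use the same coefficient sequences. A block has at most $5\lambda$ keys in expectation, and we also abort if some block has more than $30\lambda$. By the union bound, the total probability of an abort is $O(n^{-5})$. Two keys of one part share an address with total probability $O(n^{-2})$. This gives a dictionary, and the argument of Theorem~\ref{t_filter} gives a filter.

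Each part lives in a fixed slot of
\[
n'k+O\big((n'/\lambda)\log^* n\log\log n\big)
\]
bits. The slots add up to the claimed size. An input item affects only its own slot, and the computations between passes are done slot by slot. Each such step takes time and scratch space polynomial in $n'$, and the scratch space is reused.

A query reads one header, of $O(\log^* n\log\log n)$ bits, and the vectors of one block, which take at most $30\lambda k$ bits. Now let $k$ be constant. The coefficient vectors for all levels with $\ell_i\le\lambda/4$ are determined by the lengths and seeds in the header, the position of the cell in its block, and the first $\lfloor\lambda/4\rfloor$ bits of the tail. So their concatenation can be read from a precomputed table of $n^{1/4+o(1)}$ bits. At most two levels have $\ell_i>\lambda/4$, and we read their coefficient vectors from the tape. Inner products of vectors of $O(\log n)$ bits take constant time, using a table with $O(\sqrt n)$ entries.
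\end{proof}

\emph{Two machines: } Each pass of Phases 1--4 only collects a table, and the tables of all passes together are small.

\begin{cor}\label{c_distributed}
Let the keys be split arbitrarily between two parties who share the tape. With the parameters of Theorem~\ref{t_filter}, they can build an $(n,k,R)$-filter using $O(1+\Delta(n/R,w))$ messages and $O(nw)$ bits in total.
\end{cor}
\begin{proof}
To simulate a pass, the first party sends the table for its own keys. The second party adds its keys and replies with the new list entries, or with the new vectors and their lengths and seeds. Nothing needs to be erased, so Phase~5 is omitted. By the proof of Theorem~\ref{t_inplace}, the tables of all passes and the lists take $O(nw)$ bits together. The vectors and headers take at most $nk+Q$ bits.
\end{proof}

\section{Lower Bounds}
\label{s_lower}

We cut the input in the middle. Alice holds $X=(X_1,\dots,X_t)$ and Bob holds $Y=(Y_1,\dots,Y_t)$, where $t=n/2$. We take $n$ even; for odd $n$ one key can be fixed publicly, which changes only the constants. A \emph{protocol} has $r$ alternating messages, starting with Alice. Their lengths are fixed in advance and add up to $T$. The receiver of the last message produces the output. A $p$-pass construction with memory $M$ gives a protocol with $r=2p-1$ and $T=rM$.

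Fix a protocol that builds an $(n,k,R)$-filter for any $n$ distinct keys, where
\[
1\le k\le\log n,\qquad \log n\le R\le n/5,\qquad u=|U|\ge n^3 .
\]
Here $k$ need not be an integer. We first fix the tape.

For distinct keys, the expected fraction of $U$ that the output accepts is at most $2^{-k}(1+R/n)+n/u\le2^{-k}(1+(R+1)/n)$. Put $\eps_0=2^{-k}(1+(R+2)/n)$. By Markov's inequality, the fraction is at most $\eps_0$ with probability at least $1/(n+R+2)\ge1/(2n)$. Now draw the $n$ keys independently and uniformly, and let the protocol behave arbitrarily when they are not distinct. They are distinct with probability at least $1/2$. So for some fixed tape, with probability at least $1/(4n)$ the output accepts all the keys and at most $\eps_0u$ elements. We fix this tape and call this event \emph{success}.

Let $F$ be the output. Put
\[
\eps=\lfloor\eps_0u\rfloor/u,\qquad \kappa=\log(1/\eps),\qquad \rho=5R .
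\]
Then $\kappa\ge1/2$ and $\rho\le n$. For each output $f$ that can occur upon success, enlarge its accepted set to a set $A_f$ of exactly $\eps u$ elements. Success has probability at least $2^{-\rho}$. The number of possible outputs is at most
\[
2^{nk+R+1}\le2^{R+1}e^{R+2}\eps^{-n}\le2^{n\kappa+\rho}.
\]
\emph{From now on, all probabilities and entropies are conditioned on success.} In particular, all keys lie in $A_F$. Let $\Pi_j$ denote the first $j$ messages. The next three lemmas also hold with $X$ and $Y$ exchanged.

\begin{lem}\label{l_entropy}
The following hold.
\begin{enumerate}
\item[(a)] $H(X)\ge H(X\mid Y)\ge t\log u-\rho$.
\item[(b)] $H(X\mid Y,F)\ge t\log(\eps u)-2\rho$.
\item[(c)] $t\kappa-\rho\le H(F\mid Y)\le t\kappa+2\rho$.
\item[(d)] $I(X;Y\mid\Pi_j)\le\rho$ for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Each value of $(X,Y)$ has probability at most $2^\rho u^{-n}$, so $H(X,Y)\ge n\log u-\rho$. Subtracting $H(Y)\le t\log u$ gives (a). Since $H(F)\le n\kappa+\rho$, we have $H(X,Y\mid F)\ge n\log(\eps u)-2\rho$. Subtracting $H(Y\mid F)\le t\log(\eps u)$ gives (b).

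The output is a function of $(X,Y)$, so $H(F\mid Y)=H(X\mid Y)-H(X\mid Y,F)$. The two terms are at most $t\log u$ and $t\log(\eps u)$ respectively. Together with (a) and (b), this gives (c).

By (a), $I(X;Y)\le\rho$. It is a standard fact that a message cannot increase this quantity. Indeed, if Alice sends message $j$, then $\Pi_j$ is a function of $(X,\Pi_{j-1})$, and
\[
I(X;Y\mid\Pi_{j-1})=I(X,\Pi_j;Y\mid\Pi_{j-1})\ge I(X;Y\mid\Pi_j).
\]
The same holds for Bob. This gives (d).
\end{proof}

The next lemma says that Alice cannot predict which elements will be accepted, as long as the messages have told her little \emph{about $F$}. They may have told her much about Bob's keys. Fix $\Pi=\Pi_j$, and put
\[
g=\frac{\rho+I(F;\Pi\mid X)}{t},\qquad \pi(y)=\Pr[y\in A_F\mid X,\Pi].
\]

\begin{lem}\label{l_predict}
$\displaystyle \E\left[\frac1u\sum_{y\in U}\Big|\frac{\pi(y)}{\eps}-1\Big|\right]\le3\sqrt g$.
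\end{lem}
\begin{proof}
Draw $Y'$ from the distribution of $Y$ given $(X,F)$, independently of $\Pi$ given $(X,F)$. Then $(X,F,Y')$ is distributed as $(X,F,Y)$. By data processing, $I(Y';\Pi\mid X)\le I(F;\Pi\mid X)$. So Lemma~\ref{l_entropy}(a,b) gives
\[
H(Y'\mid X,\Pi)\ge t\log u-tg,\qquad H(Y'\mid X,\Pi,F)\ge t\log(\eps u)-2\rho.
\]
Let $Z$ be a uniformly chosen coordinate of $Y'$. By subadditivity of entropy and by $\rho/t\le g$,
\[
H(Z\mid X,\Pi)\ge\log u-g,\qquad H(Z\mid X,\Pi,F)\ge\log(\eps u)-2g.
\]
Apply Pinsker's and Jensen's inequalities to each bound. The law of $Z$ given $(X,\Pi)$ is at expected $L_1$ distance at most $\sqrt{2g\ln2}$ from the uniform law on $U$. Since $Z\in A_F$, its law given $(X,\Pi,F)$ is at expected distance at most $\sqrt{4g\ln2}$ from the uniform law on $A_F$.

Average the latter two laws over $F$, given $(X,\Pi)$. This does not increase their expected distance. The first becomes the law of $Z$ given $(X,\Pi)$, and the second becomes the law $y\mapsto\pi(y)/(\eps u)$. The triangle inequality finishes the proof, as $\sqrt{2\ln2}+\sqrt{4\ln2}<3$.
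\end{proof}

To tell Bob much about $F$, Alice would have to show that many of her keys lie among the few elements whose acceptance is predictable. Pointing into so small a set costs many bits per key. Put $K=1+(\rho+T)/t$.

\begin{lem}\label{l_message}
If $\Lambda=\log(1/g)\ge16$, then
\[
\frac{\rho+I(F;\Pi\mid Y)}{t}\le\frac{11\kappa K}{\Lambda}.
\]
\end{lem}
\begin{proof}
Let $V_i=(X_1,\dots,X_{i-1},\Pi)$ and $\pi_i(y)=\Pr[y\in A_F\mid V_i]$. Given $V_i$ and $X_i=y$, the output lies in $\{f:y\in A_f\}$. Given $V_i$ alone, this set has probability $\pi_i(y)$. Hence $I(F;X_i\mid V_i)\ge\E\log(1/\pi_i(X_i))$. By Lemma~\ref{l_entropy}(d) and the chain rule,
\begin{align*}
H(F\mid Y,\Pi)&\ge I(F;X\mid Y,\Pi)=I(F,Y;X\mid\Pi)-I(Y;X\mid\Pi)\\
&\ge I(F;X\mid\Pi)-\rho\ \ge\ \sum_{i=1}^t\E\log\frac1{\pi_i(X_i)}-\rho .
\end{align*}
Subtracting this from the upper bound in Lemma~\ref{l_entropy}(c) gives
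\begin{equation}\label{e_gain}
I(F;\Pi\mid Y)\le3\rho+\sum_{i=1}^t\E\log\frac{\pi_i(X_i)}{\eps}.
\end{equation}

Let $\eta=\sqrt3\,g^{1/4}$ and $B_i=\{y:\pi_i(y)>(1+\eta)\eps\}$. The set $B_i$ is determined by $V_i$. Since $\pi_i(y)=\E[\pi(y)\mid V_i]$, the bound $3\sqrt g=\eta^2$ of Lemma~\ref{l_predict} holds for $\pi_i$ too. By Markov's inequality, $\E|B_i|/u\le\eta$.

Let $\gamma_i=\Pr[X_i\in B_i]$. Compare the law of $(V_i,X_i)$ with the law in which $X_i$ is replaced by an independent uniform element. The divergence between them is $\log u-H(X_i\mid V_i)$. The element lies in $B_i$ with probability $\gamma_i$ under the first law, and with probability at most $\eta$ under the second. By data processing,
\[
\log u-H(X_i\mid V_i)\ge\gamma_i\log(1/\eta)-1 .
\]
The left sides add up to $t\log u-H(X\mid\Pi)$, which is at most $\rho+T$ by Lemma~\ref{l_entropy}(a). Also $\log(1/\eta)=\Lambda/4-\log\sqrt3\ge\Lambda/5$. Therefore $\frac1t\sum_i\gamma_i\le5K/\Lambda$.

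In~\eqref{e_gain}, the logarithm is at most $\kappa$ when $X_i\in B_i$, and at most $\eta\log e$ otherwise. So
\[
\frac{\rho+I(F;\Pi\mid Y)}{t}\le4g+\eta\log e+\frac{5\kappa K}{\Lambda}\le\frac{3+5\kappa K}{\Lambda}.
\]
The last step uses $g=2^{-\Lambda}$ and $\Lambda2^{-\Lambda/4}\le1$ for $\Lambda\ge16$. Since $\kappa\ge1/2$ and $K\ge1$, the lemma follows.
\end{proof}

\begin{thm}\label{t_lower}
Let $1\le k\le\log n$, $\log n\le R\le n$ and $|U|\ge n^3$. If a protocol with $r$ messages and $T$ bits in total builds an $(n,k,R)$-filter, then
\[
n/R\le\exp_r(135+88T/n).
\]
\end{thm}
\begin{proof}
The claim is trivial for $R>n/5$, so we may use the lemmas above. Put $g_0=\rho/t$. For $j\ge1$ put $g_j=(\rho+I(F;\Pi_j\mid W_j))/t$, where $W_j\in\{X,Y\}$ is the input of the receiver of message $j$. Let $\Lambda_j=\log(1/g_j)$.

A message tells its sender nothing. For example, if Alice sends message $j$, then $\rho+I(F;\Pi_j\mid X)=\rho+I(F;\Pi_{j-1}\mid X)=tg_{j-1}$. Applying Lemma~\ref{l_message} to $\Pi_j$, we get for every $j\ge1$
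\begin{equation}\label{e_recursion}
\Lambda_{j-1}\le\max\{16,\ 11\kappa K2^{\Lambda_j}\}.
\end{equation}
The receiver of the last message knows $F$. By Lemma~\ref{l_entropy}(c) this gives $g_r\ge\kappa$. Also $g_r\le(\rho+T)/t\le K$, so $\kappa\le K$. By~\eqref{e_recursion},
\[
\Lambda_{r-1}\le\max\{16,11K\}\le22K .
\]
Suppose that $\Lambda_j\le z/2$ for some $z\ge44K$. Then~\eqref{e_recursion} gives
\[
\Lambda_{j-1}\le\max\{16,\ 11K^22^{z/2}\}\le2^z/2,
\]
because $22K^2\le2^{22K}$. By induction, $\Lambda_0\le\exp_{r-1}(44K)/2$.

Since $\Lambda_0=\log(n/\rho)-1$, we obtain $n/\rho\le\exp_r(44K)$. Finally, $K\le3+2T/n$, $\rho=5R$, and $5\exp_r(z)\le\exp_r(z+3)$.
\end{proof}

\begin{cor}\label{c_passes}
Under the same assumptions, let $w\ge1$ and $\Delta=\Delta(n/R,w)$. Building an $(n,k,R)$-filter with memory $nw+R$ takes at least $(\Delta-\log^*\Delta)/2-O(1)$ passes.
\end{cor}
\begin{proof}
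With $p$ passes we have $r=2p-1$ and $T\le4pnw$. So $n/R\le\exp_{2p-1}(500pw)$, and hence $\Delta\le2p+\log^* p+O(1)$. If $p\le\Delta$, then $\log^* p\le\log^*\Delta$ and the claim follows. If $p>\Delta$, there is nothing to prove.
\end{proof}

A dictionary must distinguish all the keys, so for dictionaries the bound does not depend on $R$. We use the following theorem of Sa\u{g}lam and Tardos~\cite{ST}. Let Alice and Bob hold $x,y\in\{1,\dots,4t\}^t$, and let $r\le\log^* t-O(1)$. Then every $r$-round public-coin protocol that decides, with error at most $1/3$, whether $x_i=y_i$ for some $i$ has a message of $\Omega(t\log^{(r)}t)$ bits.

\begin{thm}\label{t_dictlower}
Let $1\le k\le w$, $R\le n$ and $|U|\ge n^2$. Building an $(n,k,R)$-dictionary with memory $nw+R$ takes at least $\Delta(n,w)/2-O(1)$ passes.
\end{thm}
\begin{proof}
Alice gives the keys $(i,x_i)$ the value $0$, and Bob gives the keys $(i,y_i)$ the value $1$. They simulate the $p$ passes with $2p-1$ messages. Bob checks that the output returns $1$ on all his keys, and sends the output and the result of his check to Alice. She checks that it returns $0$ on all her keys. If no coordinate agrees, the keys are distinct and both checks pass with probability at least $1-1/n$. If some coordinate agrees, they cannot both pass. This protocol has $2p$ rounds and messages of $O(nw)$ bits. So either $2p\ge\log^* t-O(1)$ or $\log^{(2p)}t=O(w)$. In both cases $\Delta(n,w)\le2p+O(1)$.
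\end{proof}

Combining Theorem~\ref{t_filter} with Corollary~\ref{c_passes}, and Corollary~\ref{c_dictionary} with Theorem~\ref{t_dictlower}, gives the main result.

\begin{thm}\label{t_main}
There is a constant $c$ with the following property. Let $1\le k\le w\le\log n$ be integers, let $c\log n\log^* n\le R\le n$, and let $|U|\ge n^3$. With $nw+R$ bits of memory, the optimal number of passes is $\Theta(1+\Delta(n/R,w))$ for building an $(n,k,R)$-filter, and $\Theta(1+\Delta(n,w))$ for building an $(n,k,R)$-dictionary.
\end{thm}

\section{Conclusions and Open Problems}

Filters and dictionaries of nearly optimal size can be built in the memory that they finally occupy, in $O(\log^* n)$ passes. For constant $k$ and redundancy at most $n/\log n$, this number of passes is optimal for every construction that uses $O(n)$ bits. The two bounds match, up to a constant factor, throughout the range of memory sizes and redundancies in Theorem~\ref{t_main}.

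Our construction has some limitations. Its additive constant of about $2J$ passes is large, and we did not try to reduce it. Unlike the construction of~\cite{Porat}, it assumes fully random hash functions, and it spends polylogarithmic rather than constant time per key.

Several questions remain. Our bounds on the number of passes differ by a factor of four, and we do not know the right leading constant. The lower bound for filters holds for every error rate between $1/n$ and $1/2$, while our construction needs the error to be essentially a power of two. Finally, it would be interesting to know whether a minimal perfect hash function of $n\log e+o(n)$ bits can be built in place in $O(\log^* n)$ passes. Its constraints are not linear, so difference equations do not apply directly.

\begin{thebibliography}{99}

\bibitem{Bloom} B.~H. Bloom. Space/time trade-offs in hash coding with allowable errors. \emph{Communications of the ACM}, 13(7), 1970.

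\bibitem{CFGMW} L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky, and M.~Wegman. Exact and approximate membership testers. In \emph{STOC}, 1978.

\bibitem{DP} M.~Dietzfelbinger and R.~Pagh. Succinct data structures for retrieval and approximate membership. In \emph{ICALP}, 2008.

\bibitem{DW} M.~Dietzfelbinger and S.~Walzer. Constant-time retrieval with $O(\log m)$ extra bits. In \emph{STACS}, 2019.

\bibitem{ribbon} P.~C. Dillinger, L.~H\"ubschle-Schneider, P.~Sanders, and S.~Walzer. Fast succinct retrieval and approximate membership using ribbon. arXiv:2109.01892, 2021.

\bibitem{Elias} P.~Elias. Efficient storage and retrieval by content and address of static files. \emph{Journal of the ACM}, 21(2), 1974.

\bibitem{HW} J.~H{\aa}stad and A.~Wigderson. The randomized communication complexity of set disjointness. \emph{Theory of Computing}, 3, 2007.

\bibitem{HKLYZZ} Y.~Hu, W.~Kuszmaul, J.~Liang, H.~Yu, J.~Zhang, and R.~Zhou. Static retrieval revisited: to optimality and beyond. arXiv:2510.18237, 2025.

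\bibitem{KLZ} W.~Kuszmaul, J.~Liang, and R.~Zhou. Fingerprint filters are optimal. In \emph{FOCS}, 2025. arXiv:2510.18129.

\bibitem{KPXZZ} W.~Kuszmaul, A.~Putterman, T.~Xu, H.~Zhou, and R.~Zhou. Tight bounds and phase transitions for incremental and dynamic retrieval. In \emph{SODA}, 2025. arXiv:2410.10002.

\bibitem{KW} W.~Kuszmaul and S.~Walzer. Space lower bounds for dynamic filters and value-dynamic retrieval. In \emph{STOC}, 2024.

\bibitem{BBHash} A.~Limasset, G.~Rizk, R.~Chikhi, and P.~Peterlongo. Fast and scalable minimal perfect hashing for massive key sets. In \emph{SEA}, 2017.

\bibitem{LP} S.~Lovett and E.~Porat. A lower bound for dynamic approximate membership data structures. In \emph{FOCS}, 2010.

\bibitem{Porat} E.~Porat. An optimal Bloom filter replacement based on matrix solving. In \emph{CSR}, 2009. Preprint on arXiv, 2008.

\bibitem{ST} M.~Sa\u{g}lam and G.~Tardos. On the communication complexity of sparse set disjointness and exists-equal problems. In \emph{FOCS}, 2013. arXiv:1304.1217.

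\bibitem{Raptor} A.~Shokrollahi. Raptor codes. \emph{IEEE Transactions on Information Theory}, 52(6), 2006.

\bibitem{Vigna} S.~Vigna. $\eps$-cost sharding: scaling hypergraph-based data structures to trillions of keys. arXiv:2503.18397, 2025.

\end{thebibliography}

\end{document}
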